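\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{rmk}[subsection]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The fibration theorem for V-hyperbolic varieties]
{A short proof of the fibration theorem for V-hyperbolic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A normal projective variety is V-hyperbolic if, along suitable towers of \'etale
covers, the cohomology of every Hodge module grows sublinearly in each nonzero degree.
Arapura's fibration theorem transfers this property from the fibres of a map onto a
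curve of positive genus to the total space. We derive that theorem from the ordinary
Leray spectral sequence and a count of simplices, in place of the decomposition theorem
and vanishing cycles. The argument works equally well for arbitrary perverse sheaves
over any field. The same count also handles varieties with finite Albanese map.
\end{abstract}

\maketitle

The purpose of this note is to show that the main theorem of Arapura's paper
\cite{arapura} holds for an elementary topological reason. A few definitions are needed
to state it. Let $X$ be a connected, possibly reducible, complex projective variety, and
let $H$ be a closed normal subgroup of its profinite fundamental group $\hat\pi_1(X)$.
An {\em $H$-tower} is the sequence of connected \'etale covers $\pi_n:X_n\to X$ attached
to a chain of open subgroups $\Gamma^1\supseteq\Gamma^2\supseteq\ldots$ with intersection
$H$. The covers need not be Galois. Write $h^i=\dim H^i$, and let $Perv_{HM}(X)$ consist
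of the perverse sheaves underlying direct sums of polarizable pure Hodge modules. The
pair $(X,H)$ has the {\em vanishing property} if $H$ has infinite index and
\begin{equation}\label{eq:V}
\lim_{n\to\infty}\frac{h^i(X_n,\pi_n^*P)}{\deg\pi_n}=0\qquad\text{for all } i\ne0, \tag{V}
\end{equation}
for every $H$-tower and every $P\in Perv_{HM}(X)$. If $X$ is also normal, it is called
{\em V-hyperbolic} with respect to $H$. Arapura shows that this condition implies
inequalities for Euler characteristics, and conjectures that it holds for varieties with
large algebraic fundamental group. His main result \cite[theorem 7.1]{arapura} is the
following.

\begin{thm}[Fibration theorem]\label{thm:intro}
Let $X$ be a normal projective variety, $H\subset\hat\pi_1(X)$ a closed normal subgroup,
and $f:X\to C$ a surjective morphism with connected fibres to a smooth projective curve of
positive genus. For $y\in C$, denote by $H_y\subset\hat\pi_1(X_y)$ the preimage of $H$.
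Assume that
\begin{enumerate}
\item[(a)] $f(H)$ has infinite index in $\hat\pi_1(C)$,
\item[(b)] every $H_y$ has infinite index in $\hat\pi_1(X_y)$,
\item[(c)] every pair $(X_y,H_y)$ has the vanishing property.
\end{enumerate}
Then $(X,H)$ is V-hyperbolic.
\end{thm}

The only earlier proof that I know is the original one. It fibres $X_n$ over a cover
$C_n$ of $C$, and splits the direct image of $\pi_n^*P$ by the decomposition theorem. The
summands with full support are then estimated by nearby cycles, and the punctual ones by
vanishing cycles, after comparing the degenerations over different points of $C_n$.

We do not decompose anything. For $i>0$, the ordinary Leray spectral sequence over the
fixed curve $C$ bounds $h^i(X_n,\pi_n^*P)$ by three terms, displayed in \eqref{eq:main}.
Two of them are negligible by (c), and the third by (a). Negative degrees follow by
duality. The point of starting with positive degrees is that only the support condition on
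$P$ matters there, and it survives restriction to any fibre, however singular. So
degenerations never have to be analyzed.

From Hodge theory we take only the standard stability properties in lemma
\ref{lemma:stable}, which are needed because (c) speaks of Hodge modules alone. For the
class of all perverse sheaves over a field, that lemma is trivial and the rest of the
proof is unchanged. This gives a version of the theorem with no Hodge theory in it, and
the first corollary below. The second is proved separately in the last section. For Hodge
modules, both are in \cite{arapura}.

\begin{cor}\label{cor:kodaira}
A Kodaira fibration of positive dimension is V-hyperbolic with respect to $H=1$. Moreover,
\eqref{eq:V} holds for all perverse sheaves over any field.
\end{cor}

\begin{cor}\label{cor:albanese}
The same conclusions hold for a normal projective variety $X$ of positive dimension with a
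finite morphism to an abelian variety $A$, taking
$H=\ker[\hat\pi_1(X)\to\hat\pi_1(A)]$.
\end{cor}

Several ideas are borrowed. The covers $C_n$, the saving of a factor $\deg(C_n/C)$ in an
extreme degree, and the use of duality all occur in Arapura's proof, although we use none
of his lemmas. For fibre bundles and constant coefficients, gaining one degree of
vanishing from the base by a spectral sequence is familiar in the theory of $L^2$-Betti
numbers; see L\"uck \cite[theorem 6.67]{luck}. The bookkeeping of general and special
fibres is that of the inductive proof of Artin's vanishing theorem. Earlier work on
abelian varieties is discussed in section \ref{sec:av}.

\section{Perverse sheaves and triangulations}

We collect here the standard facts that will be used. Varieties carry the classical
topology and may be reducible. Curves are smooth, connected and projective, and \'etale
covers are finite. Sheaves have coefficients in a field $k$, and $K|_Y$ is the ordinary
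inverse image. Recall \cite{bbd} that a bounded constructible complex $K$ lies in
${}^pD^{\le m}$ if
$$\dim\supp\cH^q(K)\le m-q\qquad\text{for all } q,$$
where $\dim\emptyset=-\infty$. Equivalently, its perverse cohomology ${}^p\cH^j(K)$
vanishes for $j>m$. A complex $P$ is perverse if it and its Verdier dual $DP$ lie in
${}^pD^{\le0}$.

From now on, fix one of the following two meanings for $\cP$: either $k=\Q$ and
$\cP(X)=Perv_{HM}(X)$, or $k$ is arbitrary and $\cP(X)$ consists of all perverse sheaves
on $X$.

\begin{lemma}\label{lemma:stable}
Let $X$ be projective and $P\in\cP(X)$. Then $DP\in\cP(X)$. If $Y\subset X$ is a closed
subvariety, each ${}^p\cH^j(P|_Y)$ has a finite filtration with quotients in $\cP(Y)$.
\end{lemma}

\begin{proof}
Only $Perv_{HM}$ needs comment, and here the statement is part of Saito's formalism
\cite{saito,saito2}. A polarization gives $DP\cong P$. Inverse images lift to the derived
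categories of mixed Hodge modules \cite[theorem 0.1]{saito2}, so ${}^p\cH^j(P|_Y)$
underlies a mixed Hodge module. Take its weight filtration.
\end{proof}

\begin{lemma}\label{lemma:generic}
Let $f:X\to C$ be a morphism from a projective variety to a curve, and let $P$ be perverse
on $X$. There is a finite set $S\subset C$ such that
\begin{enumerate}
\item[(a)] $P|_{X_y}\in{}^pD^{\le0}$ for all $y$, and $P|_{X_y}\in{}^pD^{\le-1}$ for
$y\notin S$;
\item[(b)] for every \'etale cover $\pi:X'\to X$, the sheaves $R^q(f\pi)_*\pi^*P$ are
locally constant on $C-S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an algebraic Whitney stratification of $X$ such that the sheaves $\cH^q(P)$ are
locally constant on the strata \cite{verdier}. By generic smoothness, $f$ is a submersion
on each stratum over the complement of a finite set $S$. Restriction to a fibre never
increases the dimension of a support. For $y\notin S$ it lowers that dimension, because
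$X_y$ meets each stratum in codimension one or not at all. This proves (a).

By Thom's first isotopy lemma \cite[I.1.5]{gm}, $f$ is a locally trivial bundle of
stratified spaces over $C-S$. Hence $R^qf_*K$ is locally constant there for every $K$
constructible with respect to our stratification. This applies to $K=\pi_*\pi^*P$, which
is locally a sum of copies of $P$.
\end{proof}

The next lemma is the usual bound for Betti numbers by numbers of cells.

\begin{lemma}\label{lemma:cells}
Let $Z$ be a finite simplicial complex, and $K$ a bounded complex of sheaves whose
cohomology sheaves are locally constant of finite rank on each open simplex $\sigma$. Then
$$h^i(Z,K)\le\sum_\sigma\dim\cH^{i-\dim\sigma}(K)_\sigma,$$
where the subscript denotes the stalk at any point of $\sigma$.
\end{lemma}

\begin{proof}
Remove maximal open simplices one at a time. The long exact sequences of cohomology with
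compact support give $h^i(Z,K)\le\sum_\sigma\dim H^i_c(\sigma,K)$. For $\sigma\cong\R^p$,
we have $H^i_c(\sigma,K)\cong\cH^{i-p}(K)_\sigma$.
\end{proof}

\begin{cor}\label{cor:linear}
If $K$ is a bounded constructible complex on a projective variety $Y$, there is a constant
$c$ such that $h^i(Y',\pi^*K)\le c\deg\pi$ for all $i$ and all, possibly disconnected,
\'etale covers $\pi:Y'\to Y$.
\end{cor}

\begin{proof}
Triangulate $Y$ so that the strata for $K$ are unions of open simplices
\cite[8.2.5]{ks}. Each simplex has $\deg\pi$ lifts to $Y'$.
\end{proof}

\section{Restriction of towers}

Let us say that $(X,H)$ {\em satisfies} \eqref{eq:V} if this condition holds for all
$H$-towers and all $P\in\cP(X)$, with no requirement on the index of $H$. The restriction
of a tower to a subvariety is usually disconnected, and in the non-Galois case its
components need not be isomorphic. We check that this does no harm.

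\begin{lemma}\label{lemma:restrict}
Let $\pi_n:X_n\to X$ be an $H$-tower, and let $\iota:Y\hookrightarrow X$ be a connected
closed subvariety such that $(Y,\iota^{-1}H)$ satisfies \eqref{eq:V}. If $P\in\cP(X)$ and
$P|_Y\in{}^pD^{\le m}$, then
$$\frac{h^q(\pi_n^{-1}Y,\pi_n^*P)}{\deg\pi_n}\to0\qquad\text{for } q>m.$$
\end{lemma}

\begin{proof}
By lemma \ref{lemma:stable}, $P|_Y$ is a finite iterated extension of complexes $Q[-j]$
with $Q\in\cP(Y)$ and $j\le m$. So it is enough to show that
$$a_n=\frac{h^i(\pi_n^{-1}Y,\pi_n^*Q)}{\deg\pi_n}\to0$$
for $Q\in\cP(Y)$ and $i>0$. Both numerator and denominator are sums over the connected
components of $\pi_n^{-1}Y$. Hence some component $Y_n$ satisfies
$$a_n\le\frac{h^i(Y_n,\pi_n^*Q)}{\deg(Y_n/Y)}.$$
It corresponds to a subgroup $\Delta^n=\iota^{-1}(g_n\Gamma^ng_n^{-1})$ of $\hat\pi_1(Y)$,
for some $g_n\in\hat\pi_1(X)$.

The intersection $N^n$ of all conjugates of $\Gamma^n$ is an open normal subgroup
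containing $H$. By compactness, it contains $\Gamma^l$ for all $l\gg n$. For such $l$,
$$\iota^{-1}H\subseteq\Delta^l\subseteq\iota^{-1}N^n\subseteq\Delta^n\cap\iota^{-1}\Gamma^n.$$
Thus every subsequence of $(\Delta^n)$ has a further subsequence which is decreasing with
intersection $\iota^{-1}H$. Along the latter, the $Y_n$ form an $\iota^{-1}H$-tower, and so
$a_n\to0$. It follows that the whole sequence $a_n$ tends to $0$.
\end{proof}

\section{The fibration theorem}

Neither normality nor assumption (b) plays a role, so we prove the following statement.

\begin{thm}\label{thm:main}
Let $f:X\to C$ be a surjective morphism with connected fibres from a projective variety to
a curve. Let $H\subset\hat\pi_1(X)$ be a closed normal subgroup such that $f(H)$ has
infinite index in $\hat\pi_1(C)$. If $(X_y,H_y)$ satisfies \eqref{eq:V} for all $y\in C$,
then $H$ has infinite index and $(X,H)$ satisfies \eqref{eq:V}.
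\end{thm}

Theorem \ref{thm:intro} follows on taking $\cP=Perv_{HM}$.

\begin{proof}
Fix an $H$-tower $\pi_n:X_n\to X$, with subgroups $\Gamma^n$. Since the fibres of $f$ are
connected, connected covers of $C$ pull back to connected covers of $X$. So
$f:\hat\pi_1(X)\to\hat\pi_1(C)$ is onto. In particular, $H$ has infinite index, and the
subgroups $f(\Gamma^n)$ are open. They define connected \'etale covers $p_n:C_n\to C$, of
degree $d_n$ say, and $f\pi_n$ factors as
$$X_n\xrightarrow{f_n}C_n\xrightarrow{p_n}C.$$
By compactness $\bigcap f(\Gamma^n)=f(H)$, and therefore $d_n\to\infty$.

Let $P\in\cP(X)$. By Verdier duality $h^{-i}(X_n,\pi_n^*P)=h^i(X_n,\pi_n^*DP)$, and
$DP\in\cP(X)$. So it suffices to prove \eqref{eq:V} for $i>0$. Put
$$G_n^q=R^q(f\pi_n)_*\pi_n^*P,\qquad b_n^q(y)=h^q(\pi_n^{-1}X_y,\pi_n^*P).$$
By proper base change, $b^q_n(y)$ is the dimension of the stalk of $G_n^q$ at $y$. Fix a
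triangulation of $C$ whose vertex set $\Sigma$ contains the set $S$ of lemma
\ref{lemma:generic}. Let $e$ be its number of edges, and pick $u\in C-\Sigma$. These
choices do not depend on $n$. On $C-\Sigma$, the sheaf $G_n^q$ is locally constant of rank
$b_n^q(u)$. So lemma \ref{lemma:cells} gives
$$h^0(C,G_n^q)\le\sum_{v\in\Sigma}b_n^q(v),\qquad h^1(C,G_n^q)\le e\,b_n^q(u),$$
and there is no cohomology above degree $2$.

In degree $2$, we use that $G_n^q=p_{n*}F$ with $F=R^qf_{n*}\pi_n^*P$. Over a small disk in
$C-\Sigma$, the local system $G_n^q$ is the direct sum of the restrictions of $F$ to the
$d_n$ sheets. So $F$ is locally constant on the connected surface
$U_n=C_n-p_n^{-1}\Sigma$, of rank $b_n^q(u)/d_n$. By Poincar\'e duality,
$$h^2(C,G_n^q)=\dim H^2_c(U_n,F)=h^0(U_n,F^\vee)\le\frac{b_n^q(u)}{d_n}.$$

The Leray spectral sequence $H^p(C,G_n^q)\Rightarrow H^{p+q}(X_n,\pi_n^*P)$ now yields
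\begin{equation}\label{eq:main}
h^i(X_n,\pi_n^*P)\ \le\ \sum_{v\in\Sigma}b_n^i(v)\ +\ e\,b_n^{i-1}(u)\ +\
\frac{b_n^{i-2}(u)}{d_n}.
\end{equation}
Divide by $\deg\pi_n$. The first term on the right tends to $0$ by lemma
\ref{lemma:restrict}, since $P|_{X_v}\in{}^pD^{\le0}$ and $i>0$. So does the second, since
$P|_{X_u}\in{}^pD^{\le-1}$ and $i-1>-1$. The third is at most $c/d_n$ by corollary
\ref{cor:linear} applied to $P|_{X_u}$, and $d_n\to\infty$.
\end{proof}

We turn to the first application. In the terminology of \cite{arapura}, a
{\em Kodaira fibration} is either a point, or a connected projective manifold with a smooth
morphism $f:X\to C$ onto a curve of positive genus whose fibres are Kodaira fibrations.

\begin{proof}[Proof of corollary \ref{cor:kodaira}]
Take $\cP$ to be all perverse sheaves, and $H=1$. A point satisfies \eqref{eq:V}, and
$\hat\pi_1(C)$ is infinite. So the result follows from theorem \ref{thm:main} by induction
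on dimension, once we know that $H_y=1$.

This is a well known consequence of the goodness of surface groups
(cf.\ \cite[I.2.6]{serre}), and we recall the argument. As $\pi_2(C)=0$, the group
$\pi_1(X)$ is an extension of $\pi_1(C)$ by the finitely generated group $\pi_1(X_y)$. It
suffices to show that each characteristic subgroup $M\subset\pi_1(X_y)$ of finite index is
cut out by a finite index subgroup of $\pi_1(X)$. Let $T=\pi_1(X_y)/M$. Its centralizer in
$\pi_1(X)/M$ has finite index, and is a central extension of $\pi_1(C')$ by the centre
$Z(T)$, for some \'etale cover $C'$ of $C$. The extension class in $H^2(C',Z(T))$ dies on a
connected cover of $C'$ of degree $|T|$. A splitting over that cover gives a finite index
subgroup of $\pi_1(X)/M$ meeting $T$ trivially, as required.
\end{proof}

\begin{rmk}
A corollary for generalized Kodaira fibrations, where singular fibres are allowed, is also
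stated in \cite{arapura}. There $H_y$ may be nontrivial even when $H=1$, and the hypothesis
on the fibres has to be checked for these particular subgroups. We do not address that
verification here.
\end{rmk}

\section{Abelian varieties}\label{sec:av}

This section is not needed for the fibration theorem. It shows that lemma \ref{lemma:cells}
also gives \cite[theorem 6.1]{arapura}, which was deduced there from generic vanishing for
Hodge modules and a theorem on torsion points. We combine two known ideas: Artin vanishing
on the universal cover, as in Bhatt, Schnell and Scholze \cite{bss}, and the smallness of
boundaries in amenable covers, as in Cheeger and Gromov \cite{cg}. For the multiplication
maps, see Di Cerbo and Lombardi \cite{dl} for constant coefficients, and Roy Choudhury and
Shuddhodan \cite{rs} for sharp rates with $\mathbb F_\ell$-coefficients.

\begin{thm}\label{thm:av}
Let $A=\C^g/\Lambda$ be an abelian variety with $g>0$, and let
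$\Lambda_1\supseteq\Lambda_2\supseteq\ldots$ be finite index subgroups of $\Lambda$ with
zero intersection. Then \eqref{eq:V} holds for the covers $\pi_n:A_n=\C^g/\Lambda_n\to A$
and every perverse sheaf $P$ on $A$, over any field.
\end{thm}

We need the analytic form of Artin vanishing \cite[theorem 10.3.8]{ks}: if $Q$ is perverse
on a Stein manifold $W$, then $H^i_c(W,Q)=0$ for $i<0$.

\begin{proof}
By duality, we may assume $i<0$. Put $r=2g$, and use real coordinates $x_1,\ldots,x_r$ in
which $\Lambda=\Z^r$ to measure lengths and volumes. Triangulate $A$ compatibly with the
strata for $P$ and with the real subtori $x_j=0$ \cite[8.2.5]{ks}, and lift the
triangulation to $A_n$. The open convex set
$$\Omega_n=\{x : |x|<|x-\lambda|\text{ for all } 0\ne\lambda\in\Lambda_n\}$$
embeds in $A_n$ and has volume $\deg\pi_n$. It contains an open ball about $0$ of radius
$\rho_n\to\infty$.

Fix an integer $m\ge1$. Let $W_n\subset A_n$ be the union of those open cubes
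$m\lambda+(0,m)^r$, $\lambda\in\Z^r$, which lie in $\Omega_n$. Its complement $Z_n$ is a
subcomplex. The cubes are disjoint and convex, so $W_n$ is Stein and
$H^i_c(W_n,\pi_n^*P)=0$. Therefore
$$h^i(A_n,\pi_n^*P)\le h^i(Z_n,\pi_n^*P).$$
Take $n$ so large that $\delta_n=m\sqrt r/\rho_n<1$. A cube whose closure meets
$(1-\delta_n)\Omega_n$ lies in $(1-\delta_n)\Omega_n+\delta_n\Omega_n=\Omega_n$. Comparing
volumes, $W_n$ has at least $(1-\delta_n)^rm^{-r}\deg\pi_n$ cubes. Each contains at least
$(m-1)^r$ lifts of every point of $A$, hence of every open simplex. Lemma
\ref{lemma:cells} for $Z_n$ now gives
$$\frac{h^i(A_n,\pi_n^*P)}{\deg\pi_n}\le c\left(1-(1-\delta_n)^r(1-1/m)^r\right),$$
with $c$ independent of $m$ and $n$. Let $n\to\infty$, and then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:albanese}]
Let $a:X\to A$ be the finite morphism, and put $\Lambda'=a(\pi_1(X))\subseteq\Lambda$. This
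is nonzero, since otherwise $a$ would lift to $\C^g$ and be constant. So $H$ has infinite
index. An $H$-tower $X_n\to X$ comes from a chain of finite index subgroups
$\Lambda_n'\subseteq\Lambda'$ with zero intersection. Choose $\Lambda''$ so that
$\Lambda'\oplus\Lambda''$ has finite index in $\Lambda$, and set
$\Lambda_n=\Lambda_n'\oplus n!\,\Lambda''$. Since $A_n\to A$ is Galois and
$\Lambda_n\cap\Lambda'=\Lambda'_n$, the cover $X\times_AA_n$ is a disjoint union of copies
of $X_n$. By proper base change, the ratio in \eqref{eq:V} for a perverse sheaf $P$ and
$X_n\to X$ equals the ratio for $a_*P$ and $A_n\to A$. As $a$ is finite, $a_*P$ is perverse,
and theorem \ref{thm:av} applies.
\end{proof}

\end{document}
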